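# Optimal dynamic prices exist in every multi-demand market

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyers with known valuations arrive in an adversarial order. Before each arrival the seller posts item prices, without knowing who comes next, and the buyer takes an arbitrary utility-maximizing bundle. We prove that in every market with multi-demand buyers the seller can guarantee exactly optimal social welfare, with prices computable in polynomial time. This settles an open problem of Berger, Eden and Feldman. The best previous results required at most four buyers, demands of at most three, or at most two optimal allocations. Our theorem also allows each valuation to contain a concave function of the bundle size, and it allows one buyer with an arbitrary gross substitutes valuation. The proof shows that a greedy procedure for ordering the items never gets stuck.

## 1. Introduction

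Bérczi, Mendoza-Cadena and Soto [4] study how to choose weights so that the optimal bases of a matroid lie in a prescribed family. One of their motivations is a simultaneous version of this problem. Suppose a set is partitioned into bases of matroids $M_1,\dots,M_n$. Is there one weight function such that, for every $i$, every optimal basis of $M_i$ extends to such a partition? This is the matroid case of the main open question of Cohen-Addad, Eden, Feldman and Fiat [5]: does every gross substitutes market admit optimal dynamic prices?

### The model

A market has a set $S$ of $m$ indivisible items and $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^S\to\mathbb R_+$ with $v_i(\emptyset)=0$. An allocation gives the buyers disjoint bundles, and it is *optimal* if it maximizes the sum of their values.

At prices $p$, buyer $i$ *demands* the bundles $D$ that maximize $v_i(D)-p(D)$. Her valuation is *gross substitutes* if, whenever $D$ is demanded and some prices increase, some bundle demanded at the new prices contains all items of $D$ whose prices did not change.

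Call $p$ **safe** for buyer $i$ if every bundle she demands is her bundle in some optimal allocation. An *optimal dynamic pricing* posts, before each arrival, prices that are safe for all buyers of the remaining market. It achieves optimal welfare for every arrival order and every way of breaking ties.

A valuation is **multi-demand** if, for some item values $w$ and some cap $k$,
$$v(X)=\max\{w(Y):Y\subseteq X,\ |Y|\le k\}.$$
More generally, we call it **additive-concave** if
$$v(X)=\max\{w(Y)+\varphi(|Y|):Y\subseteq X,\ |Y|\le k\},$$
where $k\le m$ and $\varphi$ is concave on $\{0,\dots,k\}$ with $\varphi(0)=0$. The parameters $w,k,\varphi$ may differ between buyers. These valuations are gross substitutes [7, 10].

### Previous results

Optimal dynamic prices were known to exist in the following cases.

| Markets | Source |
|---|---|
| Unit-demand buyers; gross substitutes buyers with a unique optimal allocation | Cohen-Addad, Eden, Feldman, Fiat [5] |
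| Identical items and submodular buyers | Ezra, Feldman, Roughgarden, Suksompong [6] |
| At most three multi-demand buyers | Berger, Eden, Feldman [1] |
| Multi-demand buyers with cap two | Bérczi, Bérczi-Kovács, Szögi [2] |
| Multi-demand markets with at most four buyers, caps at most three, or at most two optimal allocations | Pashkovich, Xie [12] |
| Two matroid rank buyers, where one matroid is a partition matroid or both are strongly base orderable | Bérczi, Kakimura, Kobayashi [3] |

Some of the multi-demand results assume that every buyer reaches her cap in every optimal allocation. The general multi-demand case is posed as an open problem in [1], [2] and [12].

### New results

**Theorem 1.** *Consider a market with gross substitutes valuations, and designate any one buyer. There is a strictly positive price vector that is safe for the designated buyer and for all additive-concave buyers simultaneously.*

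*For integer valuations it can be computed in polynomial time, given the additive-concave valuations explicitly and the others by value oracles.*

Both valuation classes are closed under deleting items, so the theorem can be applied before every arrival.

**Corollary 2.** *Every multi-demand market admits an optimal dynamic pricing. So does every market consisting of any number of additive-concave buyers and one arbitrary gross substitutes buyer.*

There is no assumption on the number of buyers, the caps, or the relation between supply and demand. The hypothesis on the exceptional buyer is necessary. For every valuation that is not gross substitutes, one can add unit-demand buyers so that no optimal dynamic pricing exists [1].

The combinatorial core answers the matroid question above when all matroids but one are uniform apart from loops.

**Theorem 3.** *Suppose $E$ can be partitioned into bases of matroids $M_1,\dots,M_n$, all but at most one of which become uniform when their loops are deleted. Then $E$ has an ordering such that, for every $i$, the greedy basis of $M_i$ is the $i$-th part of such a partition.*

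We do not settle the question of [5] for markets with two or more arbitrary gross substitutes buyers. Section 6 shows where the method stops.

### Method

As in [2, 12], we start from Walrasian prices and break ties by ordering the items. Theorem 3 shows in particular that the "adequate orderings" of [2] always exist.

We build the ordering from the cheapest item onward. The invariant is that each buyer's choices so far extend to an optimal allocation, which may depend on the buyer. The new step is Lemma 7, which finds an item acceptable to any number of uniform buyers at once. Its proof uses uncrossing, a tool also used in [2] for cap two. Section 4 then handles buyers who are indifferent about how many items they take.

## 2. Matroid preliminaries

Let $(M_j)_{j\in J}$ be matroids on a finite set $E$, with rank functions $r_j$ and ranks $b_j$. We call the indices buyers and the elements items. A **base partition** is a partition $B=(B_j)_{j\in J}$ of $E$ in which each $B_j$ is a basis of $M_j$. We assume throughout that one exists, so $\sum_j b_j=|E|$.

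A set $F$ is **extendable for $i$** if $F\subseteq B_i$ for some base partition $B$.

Buyer $j$ is **uniform** if the bases of $M_j$ are all the $b_j$-subsets of $N_j$, where $N_j$ is the set of non-loops of $M_j$.

We use the matroid partition theorem [13, Chapter 42]. It says that a set can be partitioned into independent sets of matroids with rank functions $\rho_j$ if and only if each of its subsets $Z$ satisfies $|Z|\le\sum_j\rho_j(Z)$. The corresponding algorithm tests extendability in polynomial time.

Given a base partition $B$ and a set $F\subseteq B_i$, the **exchange graph** $G(B,F)$ has vertex set $E\setminus F$. It has a *$j$-arc* $z\to x$ whenever
$$z\notin B_j,\qquad x\in B_j,\qquad B_j-x+z\text{ is a basis of }M_j.$$
Two facts follow from the definition.

- For $j\ne i$, no $j$-arc leaves a vertex set $Z$ if and only if $|B_j\cap Z|=r_j(Z)$.
- For uniform $j$, every vertex in $N_j\setminus B_j$ has a $j$-arc to every vertex in $B_j$, and there are no other $j$-arcs.

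The next lemma is a standard exchange argument.

**Lemma 4.** *If an $i$-arc $z\to x$ lies on a directed cycle of $G(B,F)$, then $F+z$ is extendable for $i$.*

*Proof.* The set $F+z$ lies in the basis $B_i-x+z$, so it is independent. Suppose it is not extendable. Apply the matroid partition theorem to $E\setminus(F+z)$, with $F+z$ contracted in $M_i$ and deleted from the other matroids. We obtain $Z\subseteq E\setminus(F+z)$ with
$$|Z|\ \ge\ r_i(Z\cup F\cup\{z\})-|F|+\sum_{j\ne i}r_j(Z)\ \ge\ \sum_j|B_j\cap Z|\ =\ |Z|.$$
Hence $B_j\cap Z$ spans $Z$ in $M_j$ for $j\neq i$, and $(B_i\cap Z)\cup F$ spans $Z+z$ in $M_i$. It follows that $x\in Z$ and that no arc leaves $Z$. Since $z\notin Z$, there is no path from $x$ to $z$, a contradiction. ∎

**Lemma 5.** *Let $R$ be the set of vertices reachable from a vertex set $Y$ in $G(B,F)$, including $Y$ itself. Let $j\ne i$ be uniform, and suppose that $Y$ contains either all of $B_j$ or none of it. If $R\cap N_j\neq\emptyset$, then $B_j\subseteq R$.*

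*Proof.* We may assume $Y\cap B_j=\emptyset$. A vertex of $B_j$ can be entered only from $N_j\setminus B_j$. So if $R$ meets $N_j$, it contains a vertex of $N_j\setminus B_j$. That vertex has arcs to all of $B_j$. ∎

## 3. The ordering can always be extended

Fix a buyer $0\in J$ and a set $T\subseteq J-0$ of uniform buyers. Call the buyers in $T+0$ **protected**. The matroids of buyers outside $T$ are arbitrary.

A **state** consists of a set $X\subseteq E$ and, for every protected buyer $i$, a basis $F_i$ of $M_i|X$ that is extendable for $i$. An item $z\notin X$ is **blocked by $i$** if $F_i+z$ is independent in $M_i$ but not extendable for $i$. It is **admissible** if no protected buyer blocks it.

To *append* an admissible item $z$, add it to $X$, and add it to each $F_i$ for which $F_i+z$ is independent. The result is again a state. If we start from the empty state and keep appending items, then $F_i$ is always the set chosen by the greedy algorithm for $M_i$.

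**Proposition 6.** *Every state with $X\ne E$ has an admissible item.*

Theorem 3 follows by appending items until $X=E$. The rest of this section proves the proposition.

Fix a state. For every protected buyer $i$, choose a base partition $B^i$ with $F_i\subseteq B^i_i$, and put $G_i=G(B^i,F_i)$.

Call $t\in T$ **active** if $|F_t|<b_t$. An inactive buyer in $T$ blocks nothing. An active buyer $t$ can block only items of $N_t$, and she satisfies $F_t=X\cap N_t$.

For active $t$, let $Z_t$ be the set reachable from $B^t_t\setminus F_t$ in $G_t$. Note that $Z_t\cap F_t=\emptyset$. Moreover,
$$\text{$t$ blocks no item of $Z_t$.}\tag{1}$$
Indeed, let $z\in Z_t\cap N_t$. If $z\in B^t_t$, then $F_t+z$ is extendable. Otherwise $z$ is reachable from some $x\in B^t_t\setminus F_t$, the $t$-arc $z\to x$ closes a cycle, and Lemma 4 applies.

### 3.1 Any number of uniform buyers

**Lemma 7.** *Let $W$ be a set of active buyers, let $u_0\in W$, and let $B$ be any base partition. There is an item*
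$$z\in \Bigl(Z_{u_0}\cap\bigcup_{t\in W}B_t\Bigr)\setminus X$$
*that is blocked by no buyer in $W$.*

*Proof.* **Step 1: a submodular function.** Consider the pairs $(Z,U)$, with $Z\subseteq E$ and $U\subseteq W$, such that $Z\cap N_u=\emptyset$ for all $u\in W\setminus U$. They are closed under componentwise union and intersection. On these pairs define the submodular function
$$h(Z,U)=\sum_{j\in J\setminus W}r_j(Z)+\sum_{u\in U}b_u-|Z|.$$
In any base partition $A$, the buyers in $W\setminus U$ hold no item of $Z$. Therefore
$$h(Z,U)=\sum_{j\in J\setminus W}\bigl(r_j(Z)-|A_j\cap Z|\bigr)+\sum_{u\in U}|A_u\setminus Z|.\tag{2}$$
Every term in (2) is nonnegative. In particular $h\ge0$.

For $t\in W$, put
$$U_t=\{u\in W:Z_t\cap N_u\ne\emptyset\}.$$
Then $t\in U_t$. Evaluate (2) at $(Z_t,U_t)$ with $A=B^t$. The first sum vanishes because no arc of $G_t$ leaves $Z_t$. The terms with $u\ne t$ vanish by Lemma 5. Finally, $B^t_t\setminus Z_t=F_t$. Thus
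$$h(Z_t,U_t)=|F_t|.\tag{3}$$

**Step 2: uncrossing.** We claim that for $t,u\in W$,
$$u\in U_t\ \text{ and }\ t\notin U_u\quad\Longrightarrow\quad Z_u\subsetneq Z_t.\tag{4}$$

Since $t\notin U_u$, the set $Z_u$ avoids $N_t$. Hence $Z_t\cup Z_u$ avoids $F_t$, and (2) with $A=B^t$ gives
$$h(Z_t\cup Z_u,\,U_t\cup U_u)\ge|F_t|.$$
Put $Z=Z_t\cap Z_u$ and $U=U_t\cap U_u$. By submodularity and (3), $h(Z,U)\le|F_u|$.

Now evaluate (2) at $(Z,U)$ with $A=B^u$. We have $u\in U$ and $Z\cap F_u=\emptyset$, so the term of $u$ is at least $|F_u|$. It must therefore equal $|F_u|$, and all other terms vanish. That is:

- $B^u_u\setminus F_u\subseteq Z$;
- $B^u_v\subseteq Z$ for all $v\in U-u$;
- $|B^u_j\cap Z|=r_j(Z)$ for all $j\notin W$.

Also, $Z$ avoids $N_v$ for all $v\in W\setminus U$. So $Z$ contains $B^u_u\setminus F_u$, and no arc of $G_u$ leaves $Z$. This gives $Z_u\subseteq Z\subseteq Z_t$. The inclusion $Z_u\subseteq Z_t$ is strict, because $Z_t$ meets $N_t$ and $Z_u$ does not. This proves (4).

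**Step 3: selecting buyers.** Among the buyers $t\in W$ with $Z_t\subseteq Z_{u_0}$, choose $t_1$ with $|Z_{t_1}|$ minimum. Suppose $t_1,\dots,t_a$ have been selected. If $U_{t_1}\cap\dots\cap U_{t_a}$ contains an unselected buyer, let $t_{a+1}$ be such a buyer with $|Z_{t_{a+1}}|$ minimum. Otherwise stop.

Let $I$ be the set of selected buyers. We claim that
$$\bigcap_{t\in I}U_t=I.\tag{5}$$
The inclusion $\subseteq$ is the stopping rule. For the reverse inclusion, recall that $t\in U_t$, and let $a<c$. By construction $t_c\in U_{t_a}$. If $t_a\notin U_{t_c}$, then (4) gives $Z_{t_c}\subsetneq Z_{t_a}$. For $a=1$ this contradicts the choice of $t_1$. For $a>1$ it contradicts the choice of $t_a$, since $t_c$ was a candidate at that step. This proves (5).

**Step 4: counting.** Put $Z=\bigcap_{t\in I}Z_t$. Since $h$ is submodular and nonnegative, its value on an intersection of pairs is at most the sum of its values on those pairs. Using (2) with the given partition $B$, together with (3) and (5), we get
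$$\sum_{t\in I}|B_t\setminus Z|\ \le\ h(Z,I)\ \le\ \sum_{t\in I}|F_t|\ <\ \sum_{t\in I}|B_t|.$$
So there are $t\in I$ and $z\in B_t\cap Z$. We have $z\in Z_{t_1}\subseteq Z_{u_0}$. Also $z\in N_t\setminus F_t$, so $z\notin X$.

Finally, let $u\in W$ satisfy $z\in N_u$. Every $Z_{t'}$ with $t'\in I$ contains $z$ and hence meets $N_u$. By (5), $u\in I$. Thus $z\in Z_u$, and $u$ does not block $z$, by (1). ∎

### 3.2 The arbitrary buyer

Lemma 7 holds for every base partition $B$. We take $B=B^0$ in order to satisfy buyer $0$ as well.

A **seed** is either a singleton $\{x\}$ with $x\in B^0_0\setminus F_0$, or a set $B^0_t$ with $t$ active. Let $R(Y)$ be the set reachable from the seed $Y$ in $G_0$. A **sink** is an inclusion-minimal set among the sets $R(Y)$.

**Lemma 8.** *Every sink $R$ contains an admissible item. If $u$ is active and $R\cap N_u\ne\emptyset$, this item can be chosen in $Z_u$.*

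*Proof.* Let $W$ be the set of active buyers $t$ with $R\cap N_t\ne\emptyset$. No buyer in $T\setminus W$ blocks an item of $R$. By Lemma 5, $B^0_t\subseteq R$ for all $t\in W$.

If $W=\emptyset$, then $R=R(\{x\})$ for some $x\in B^0_0\setminus F_0$. The set $F_0+x$ is extendable, and $x\notin X$ because $F_0$ spans $X$. So $x$ is admissible.

Otherwise, apply Lemma 7 to $W$, any prescribed $u\in W$, and $B^0$. It gives an item $z\in (R\cap Z_u)\setminus X$ that lies outside $B^0_0$ and is blocked by no buyer in $T$.

It remains to check buyer $0$, and we may assume that $F_0+z$ is independent in $M_0$. The fundamental circuit of $z$ with respect to $B^0_0$ then contains some $x\in B^0_0\setminus F_0$. Thus $z\to x$ is a $0$-arc, and $R(\{x\})\subseteq R$. By minimality $R(\{x\})=R$, so $z$ is reachable from $x$. By Lemma 4, $F_0+z$ is extendable. ∎

*Proof of Proposition 6.* If there is a seed, then there is a sink, and Lemma 8 applies. If there is no seed, then every $F_i$ is a basis of $M_i$, and no item is blocked. ∎

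## 4. Null items

A buyer may demand bundles of different sizes. We will pad these bundles to a common size with fictitious items. Fictitious items cannot be given different prices, so they must be consecutive in the ordering. This section shows that this can be arranged.

Assume the following additional structure. There is an unprotected buyer $*\in J$, and there are pairwise disjoint sets $E_i\subseteq E$ for $i\in J-*$. The items of $E_*=\bigcup_{i\neq *} E_i$ are **null**, and all other items are **real**. We require:

- **(N1)** $E_i$ is independent in $M_i$, and every permutation of $E_i$ is an automorphism of $M_i$.
- **(N2)** The items of $E_i$ are loops for all buyers other than $i$ and $*$.
- **(N3)** The bases of $M_*$ are all the $b_*$-subsets of $E_*$.

In particular, permutations of $E_i$ preserve extendability.

**Theorem 9.** *There is an ordering of $E$ in which the null items are consecutive and the greedy basis of every protected buyer is extendable for her. It can be found in polynomial time from independence oracles.*

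We first show that a blocked null item yields an admissible real item.

**Lemma 10.** *Suppose that in some state a protected buyer $u$ blocks an item $e\in E_u$. If $u\in T$, suppose also that $E_u$ is not extendable for $u$. Then some real item is admissible.*

*Proof.* We use the notation of Section 3. Since $e$ is blocked, $e\notin B^u_u$. By (N2), $e\in B^u_*$. In particular $b_*>0$, so $N_*=E_*$.

Suppose $u=0$. Since $F_0+e$ is independent, $G_0$ has a $0$-arc $e\to x$. By Lemma 4, $e\notin R(\{x\})$. By Lemma 5 applied to buyer $*$, the set $R(\{x\})$ contains no null item. It contains a sink, so Lemma 8 gives an admissible real item.

Suppose $u\in T$. Then $u$ is active, and $e\notin Z_u$ by (1). By Lemma 5 applied to $*$, the set $Z_u$ contains no null item. Since $B^0_u$ is a seed, there is a sink $R$. If $R$ contains no null item, we are done by Lemma 8.

Otherwise Lemma 5 gives $B^0_*\subseteq R$. As $E_u$ is not extendable for $u$, some item of $E_u$ lies in $B^0_*$. By (N1), $E_u\subseteq N_u$, so $R$ meets $N_u$. Lemma 8 now gives an admissible item in $Z_u$, and this item is real. ∎

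*Proof of Theorem 9.* Consider a state in which $X$ contains only real items. Call a protected buyer $i$ **ready** if some basis of $M_i|(X\cup E_i)$ of the form $F_i\cup L$, with $L\subseteq E_i$, is extendable. By symmetry, all bases of this form are then extendable. Put
$$T_1=\{t\in T:E_t\text{ is extendable for }t\}.$$
In the empty state, all buyers in $T_1$ are ready.

**Claim.** *Suppose all buyers in $T_1$ are ready, but some protected buyer $u$ is not. Then some admissible real item can be appended so that all buyers in $T_1$ remain ready.*

To prove the claim, choose a maximal $L\subseteq E_u$ for which $F_u\cup L$ is extendable. Since $u$ is not ready, there is $e\in E_u\setminus L$ such that $(F_u\cup L)+e$ is independent. This set is not extendable. Put
$$T_2=\{t\in T_1:|F_t|+|E_t|<b_t\}.$$
For $t\in T_2$, readiness says that $F_t\cup E_t$ is extendable.

Form an auxiliary state by adding $L$ to both $X$ and $F_u$, and adding $E_t$ to both $X$ and $F_t$ for every $t\in T_2$. By (N2), this is a state. In it, $u$ blocks $e$. Since $u\notin T_1$, Lemma 10 gives a real item $s$ that is admissible in the auxiliary state.

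The item $s$ is also admissible in the original state:

- Suppose $F_u+s$ is independent. Augment it by $|L|$ elements from the independent set $(F_u\cup L)+e$. These elements lie in $E_u$, so (N1) shows that $(F_u\cup L)+s$ is independent. It is therefore extendable, and so is $F_u+s$.
- Suppose $t\in T_2$ and $s\in N_t$. Then $(F_t\cup E_t)+s$ is a subset of $N_t$ with at most $b_t$ elements. It is independent and therefore extendable. So $t$ does not block $s$, and $t$ remains ready after $s$ is appended.
- A buyer $t\in T_2$ with $s\notin N_t$ cannot block $s$. Every remaining protected buyer has the same set $F_i$ in both states.

A buyer in $T_1$ who does not take $s$ remains ready. It remains to consider a buyer $t\in T_1\setminus T_2$ who takes $s$. Since she was ready, she has an extendable set $F_t\cup L'$ of size $b_t$, with $L'\subseteq E_t$.

Let $Q$ be the dual of the union of the matroids $M_j$ with $j\ne t$. Since $t$ is uniform, her parts in base partitions are exactly the bases of $Q$ contained in $N_t$. At least one such basis exists, so her extendable sets are the independent sets of $Q|N_t$. We can therefore augment the extendable set $F_t+s$ from $F_t\cup L'$ to an extendable set of size $b_t$. Only null items are added, so $t$ remains ready. This proves the claim.

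The ordering is now built in three phases.

1. Starting from the empty state, apply the claim until all protected buyers are ready. This terminates because $X$ grows at each step.
2. Add all null items, in any order, and extend each $F_i$ greedily. By readiness and (N2), the result is a state.
3. Append the remaining items using Proposition 6.

In phases 1 and 3, the next item can be found by trying all candidates. Each trial needs polynomially many independence and extendability tests. ∎

## 5. From orderings to prices

We now prove Theorem 1. Let $\mathrm{OPT}(Y)$ be the maximum welfare using only the items in $Y$. We use three known facts about gross substitutes valuations.

**(G1) Walrasian prices [8, 9].** The prices $\bar p(s)=\mathrm{OPT}(S)-\mathrm{OPT}(S-s)$ are Walrasian. That is, some allocation gives every buyer a demanded bundle and allocates every item of positive price.

**(G2) Exchange [7, 10].** The family $\mathcal D$ of bundles that a buyer demands at given prices is M$^\natural$-convex. This means that the set of vectors $(\chi_D,-|D|)$, for $D\in\mathcal D$, has the following property. If $x,y$ belong to it and $x_a>y_a$, then there is a coordinate $c$ with $x_c<y_c$ such that $x-\chi_a+\chi_c$ belongs to it.

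**(G3) Algorithms [10, 11].** With value oracles, one can compute an optimal allocation in polynomial time. One can also maximize $v(D)-p(D)$ subject to $Y\subseteq D\subseteq Y'$, for any given sets $Y\subseteq Y'$ and any real vector $p$.

Let $0$ be the designated buyer, and let $T$ be the set of all other additive-concave buyers.

### Step 1: positive Walrasian prices

As in [1, 2], choose an inclusion-minimal $S'\subseteq S$ with $\mathrm{OPT}(S')=\mathrm{OPT}(S)$. Price every item outside $S'$ above $\max_i v_i(S)$, so that nobody takes it. We may thus assume $S'=S$, and then $\bar p>0$.

Let $\mathcal D_i$ be the family of bundles that buyer $i$ demands at $\bar p$. By (G1), there is a partition $(D_i)$ of $S$ with $D_i\in\mathcal D_i$ for all $i$.

Every partition $(D_i')$ of $S$ into demanded bundles is optimal. Indeed, for any allocation $(A_i)$,
$$\sum_i v_i(A_i)\le\sum_i\bigl(v_i(D_i')-\bar p(D_i')+\bar p(A_i)\bigr)\le\sum_i v_i(D_i').$$

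### Step 2: the demand of an additive-concave buyer

For each $t\in T$ there are disjoint sets $P_t,K_t$ and integers $0\le\alpha_t\le\beta_t$ such that
$$\mathcal D_t=\{P_t\cup Y:Y\subseteq K_t,\ \alpha_t\le|Y|\le\beta_t\}.\tag{6}$$

To see this, let $w,k,\varphi$ be her parameters and put $a=w-\bar p$. Since prices are positive, her demanded bundles are exactly the maximizers of $a(D)+\varphi(|D|)$ over $|D|\le k$.

Sort the entries of $a$ as $a_1\ge\dots\ge a_m$, and put $\delta_j=\varphi(j)-\varphi(j-1)$. The best value at size $j$ is $\sum_{i\le j}(a_i+\delta_i)$, which is concave in $j$. So the optimal sizes form an interval $[j_1,j_2]$. If $j_2=0$, then (6) is trivial. Otherwise put
$$P_t=\{s:a(s)>a_{j_2}\},\qquad K_t=\{s:a(s)=a_{j_2}\}.$$
For $j_1<j\le j_2$ we have $a_j+\delta_j=0$. Both sequences are nonincreasing, so $a_j$ is constant in this range. Hence $|P_t|\le j_1\le j_2\le|P_t|+|K_t|$. This gives (6) with $\alpha_t=j_1-|P_t|$ and $\beta_t=j_2-|P_t|$.

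### Step 3: the matroids

Put $P_i=\emptyset$ for $i\notin T$. The sets $P_i\subseteq D_i$ are pairwise disjoint. Let $P$ be their union, and define
$$S^\circ=S\setminus P,\qquad \mathcal D_i^\circ=\{D\setminus P:D\in\mathcal D_i,\ D\cap P=P_i\}.$$
The family $\mathcal D_i^\circ$ contains $D_i\setminus P$. It inherits the exchange property (G2), because we have only fixed some coordinates.

Let $\ell_i$ and $b_i$ be the minimum and maximum sizes of its members. Create a set $E_i$ of $b_i-\ell_i$ new null items, and put $E_*=\bigcup_iE_i$ and $E=S^\circ\cup E_*$. Let $M_i$ be the matroid on $E$ with bases
$$\{Y\cup L:\ Y\in\mathcal D_i^\circ,\ L\subseteq E_i,\ |Y|+|L|=b_i\}.$$

This is the standard padding construction, and the basis exchange axiom is easy to check. Take two such sets $B,B'$ and an item $x\in B\setminus B'$. If $x$ is null and $B'\setminus B$ contains a null item, exchange these two items. Otherwise apply (G2), with the last coordinate counting null items up to an additive constant.

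For $t\in T$, equation (6) shows that the bases of $M_t$ are all the $b_t$-subsets of $(K_t\setminus P)\cup E_t$. Thus $t$ is uniform.

Add a buyer $*$ whose bases are all subsets of $E_*$ of size $|S^\circ|-\sum_i\ell_i$. Pad the sets $D_i\setminus P$ and give the unused null items to $*$. This is a base partition, and (N1)–(N3) hold.

Conversely, take any base partition, delete the null items, and give $P_i$ back to each buyer $i$. This produces a partition of $S$ into demanded bundles, which is an optimal allocation by Step 1.

### Step 4: the prices

Take the ordering from Theorem 9. Define $q=0$ on the null items. Give the real items distinct integer values $q(s)\in[-m,m]$ that increase along the ordering, are negative before the null block, and are positive after it. If the null block is empty, place it anywhere. On $P$, put $q=2m^2+1$.

The prices on $S$ are
$$p=\bar p+\varepsilon q.$$
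For sufficiently small $\varepsilon>0$ they are positive, and the bundles that buyer $i$ demands at $p$ are exactly the members of $\mathcal D_i$ of minimum $q$-weight.

Let $i$ be protected and let $D$ be such a bundle. Every member of $\mathcal D_i$ contains $P_i$, and $D_i$ contains no other item of $P$. Since $|q(Y)|\le m^2$ for all $Y\subseteq S^\circ$, minimality forces $D\cap P=P_i$. Thus $D\setminus P$, padded with null items, is a basis of $M_i$ of minimum $q$-weight.

A minimum-weight basis meets every level set $\{q\le\theta\}$ in a basis of that set. Each real item has a $q$-value shared by no other item of $E$. It follows that all minimum-weight bases contain the same real items.

Hence $D\setminus P$ is the real part of the greedy basis of $M_i$. By Theorem 9, that basis is the part of buyer $i$ in some base partition. By Step 3, $D$ is her bundle in an optimal allocation. So $p$ is safe for every protected buyer.

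### Step 5: running time

Suppose the valuations are integral. By (G3), we can compute $S'$ and $\bar p$ in polynomial time. Since $\bar p$ is integral, we may take $\varepsilon=1/(1+\sum_{s\in S}|q(s)|)$. The matroids of $*$ and of the buyers in $T$ are explicit.

Consider any other buyer $i$, a set $Y\subseteq S^\circ$ and a set $L\subseteq E_i$. Then $Y\cup L$ is independent in $M_i$ exactly when some $D\in\mathcal D_i$ satisfies $Y\subseteq D\subseteq S^\circ$ and $|D|\le b_i-|L|$. To test this, use (G3) to maximize
$$v_i(D)-\bar p(D)-\frac{|D|}{m+1}\qquad\text{subject to } Y\subseteq D\subseteq S^\circ,$$
and check whether the maximizer is demanded and small enough. The numbers $\ell_i$ and $b_i$ are found in the same way, with $Y=\emptyset$ and with either sign on the last term.

So all the matroids have polynomial-time independence oracles, and Theorem 9 produces the ordering in polynomial time. This completes the proof of Theorem 1. ∎

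## 6. The limit of the method

Proposition 6 fails if two protected buyers have arbitrary matroids. Let $E=\{a,c,d,e,x,y\}$, and define two matroids as follows.

- $M_1$ is the direct sum of $U_{1,2}$ on $\{c,e\}$ and the loopless rank-two matroid on $\{a,d,x,y\}$ whose only parallel pair is $\{d,y\}$.
- $M_2$ is obtained from $M_1$ by interchanging $d$ with $e$ and $x$ with $y$.

Exactly one base partition gives $\{a,c\}$ to buyer 1, namely $(\{a,c,x\},\{d,e,y\})$. By symmetry, $\{a,c\}$ is also extendable for buyer 2, so $X=F_1=F_2=\{a,c\}$ is a state. Buyer 1 blocks $d$ and $y$, and buyer 2 blocks $e$ and $x$. No item is admissible.

This example does have a suitable ordering. Both $\{a,d,e\}$ and its complement are common bases, so any ordering that begins with $a,d,e$ works. A greedy proof for all gross substitutes markets would therefore have to choose among the admissible items with some foresight.
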